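\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Mean curvature flow with triple junctions via the scalar heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

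\begin{abstract}
We give a short proof of the local well-posedness theorem of Depner, Garcke and
Kohsaka for three hypersurfaces that move by mean curvature and meet along a triple
junction. Dimension, contact angles and mobilities are arbitrary, and the initial
data are of class $C^{2+\alpha}$. The only regularity theory needed is Schauder
theory for the scalar heat equation. The coupling at the junction is resolved by an
explicit superposition of heat flows on the junction itself.
\end{abstract}
\noindent{\bf Key words:} Mean curvature flow, triple junctions, local existence,
Schauder estimates, Neumann-to-Dirichlet operator.

\noindent{\bf AMS-Classification:} 53E10, 35K55, 35R35, 58J35.

\section{Introduction}\label{sec:intro}

A hypersurface in $\R^{n+1}$ flows by mean curvature with mobility $\beta>0$ if its
normal velocity $V$ and its mean curvature $H$ satisfy
$$V=\beta H.$$
When three such hypersurfaces share their boundary, this boundary moves with them,
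and a balance of forces fixes the angles at which they meet.

For planar curves, short-time existence goes back to Bronsard and Reitich \cite{BR},
see also Mantegazza, Novaga and Tortorelli \cite{MNT}. Freire \cite{F} treated
surfaces given as graphs. The result for general hypersurfaces is due to Depner,
Garcke and Kohsaka \cite{DGK}. They solve the linearized system by a Galerkin method,
verify the Lopatinskii--Shapiro condition, and obtain regularity of the weak solution
by localization, approximation and Solonnikov's theory of parabolic systems
\cite{Sol}. Garcke and G\"o{\ss}wein \cite{GG} proved a corresponding result for
surface diffusion. Schulze and White \cite{SW} used elliptic regularization and a
regularity theorem for Brakke flows to prove existence in any codimension. Their
result concerns smooth clusters with equal angles and mobilities, and the initial
cluster is attained in $C^1$. Our aim is to prove the full theorem of \cite{DGK} by
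simpler means.

Fix $0<\alpha<1$, mobilities $\beta^i>0$, surface tensions $\gamma^i>0$ and angles
$\theta^i\in(0,\pi)$, $i=1,2,3$, such that $\theta^1+\theta^2+\theta^3=2\pi$ and
$\sin\theta^i/\gamma^i$ is independent of $i$ (Young's law). A \emph{cluster}
consists of three compact hypersurfaces $\G^i\subset\R^{n+1}$ with the same boundary
$\Sigma$. Their unit normals $N^i$ are oriented so that on $\Sigma$ they arise from
the outer conormals $\nu^i$ by one and the same quarter turn of the plane
$(T_\sigma\Sigma)^\perp$. We look for clusters $\G(t)$ with
\begin{align}
V^i&=\beta^iH^i &&\text{on }\G^i(t),\quad i=1,2,3,\label{flow}\\
\la N^i,N^j\ra&=\cos\theta^k &&\text{on }\Sigma(t),\quad (i,j,k)\text{ cyclic}.
\label{angle}
\end{align}
The angle conditions \eqref{angle} imply
\begin{equation}\label{balance}
\gamma^1N^1+\gamma^2N^2+\gamma^3N^3=0\quad\text{on }\Sigma(t),
\end{equation}
since by Young's law the inner product of this sum with $N^i$ is a multiple of
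$\sin\theta^i+\sin(\theta^j+\theta^k)=0$.

\bigskip\noindent
\textbf{Main result.}\\
\textit{Let $\G_0$ be a cluster of class $C^{2+\alpha}$ up to its junction
$\Sigma_0$. Suppose that it satisfies \eqref{angle} and
$\sum_i\gamma^i\beta^iH_0^i=0$ on $\Sigma_0$. Then there are $T>0$ and families of
embeddings $\Phi^i\in C^{2+\alpha,1+\frac\alpha2}(\G_0^i\times[0,T];\R^{n+1})$ which
start at the identity, agree on $\Sigma_0$, and whose images solve \eqref{flow},
\eqref{angle}.}

\bigskip
The precise version is Theorem \ref{thm:main}. It includes uniqueness in a fixed
parametrization and a uniform existence time, and it contains
\cite[Theorem 5.1]{DGK}, see Remark \ref{rem:DGK}.

The proof runs as follows. Up to terms that are small for short times, the problem
consists of three heat equations $\partial_tu^i=\beta^i\Delta u^i$, coupled by
$$
\textstyle\sum_i\gamma^iu^i=0,\qquad
\partial_{\nu^1}u^1=\partial_{\nu^2}u^2=\partial_{\nu^3}u^3\qquad\text{on }\Sigma.
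$$
Taking the common conormal derivative as the unknown, we have to invert a weighted sum
of three Neumann-to-Dirichlet operators. On the cylinder $\Sigma\times[0,\infty)$,
the quotient of this sum by its first term is described by a function of one complex
variable, whose reciprocal is bounded and holomorphic off a segment. Cauchy's formula
therefore expresses the inverse through the heat operators
$\partial_t-\kappa\Delta_\Sigma$ with $\min\beta^i\le\kappa\le\max\beta^i$. This
gives the solution and its H\"older estimate at the same time. One cut-off function
transfers the result to the cluster, and a contraction finishes the proof. We need no
weak solutions and no theory of parabolic systems. Moreover, we do not solve the
nonlinear equation for the time derivative, and we compute only the principal part of
its linearization.

Several ingredients come from earlier work. The parametrization is that of Depner and
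Garcke \cite{DG}, except that we allow approximate normals, so that $\G_0$ can be its
own reference cluster. The contraction scheme and the weights in the energy identity
are as in \cite{DGK}, see also Lunardi \cite{Lu}. Closest in spirit are the a priori
estimates of \cite[Section 3]{SW}, which also use only the scalar heat equation: for
equal mobilities on a flat cluster, the sum of the $u^i$ solves a Dirichlet problem
and their differences solve Neumann problems. Lee \cite{Lee} reduces a stationary
problem to scalar ones as well. For unequal mobilities these combinations no longer
solve heat equations, and Lemmas \ref{lem:cauchy} and \ref{lem:cylinder} replace the
decoupling. Reduction to an equation on the interface is standard for transmission
problems, see e.g.\ \cite{EH}, and Lemma \ref{lem:cauchy} is a case of the Stieltjes
inversion formula \cite[Chapter VIII]{W}. We are not aware of an earlier use of this
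formula for triple junctions.

\section{PDE formulation}\label{sec:pde}

\subsection{Parametrization}\label{subsec:param}

Let $\G_*$ be a reference cluster of class $C^{2+\alpha}$ satisfying \eqref{angle},
with junction $\Sigma_*$, normals $N_*^i$ and conormals $\nu_*^i$. Each sheet has a
$C^{2+\alpha}$ collar
\begin{equation}\label{collar}
Y^i:\Sigma_*\times[0,r_0]\to\G_*^i,\qquad Y^i(\sigma,0)=\sigma,\quad
\partial_rY^i(\sigma,0)=-\nu_*^i(\sigma).
\end{equation}
Indeed, let $\nu_r$ be the mollification, in charts, of $\nu_*^i\in C^{1+\alpha}$ at
scale $r$. The map $(\sigma,r)\mapsto\sigma-r\nu_r(\sigma)$ is $C^{2+\alpha}$,
because the factor $r$ compensates for one derivative falling on the mollifier.
Compose it with a $C^{2+\alpha}$ neighbourhood retraction onto an extension of
$\G_*^i$ and apply the inverse function theorem.

Fix a $C^{2+\alpha}$ retraction $\pr^i$ of a neighbourhood $U^i\subset\G_*^i$ of
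$\Sigma_*$ onto $\Sigma_*$, and a $C^{1+\alpha}$ tangent field $\tau_*^i$, compactly
supported in $U^i$, with $\tau_*^i=\nu_*^i$ on $\Sigma_*$. The collar provides one
such choice. Fix also a $C^{2+\alpha}$ cut-off function $\chi^i$, compactly supported
in $U^i$ and equal to $1$ on the support of $\tau_*^i$. A function $\phi$ on
$\Sigma_*$ is extended to $\G_*^i$ by $\ext^i\phi=\chi^i\,(\phi\circ\pr^i)$.
Throughout, constants $C$ depend only on these choices, on $\G_*$ and on
$\alpha,\beta^i,\gamma^i$. Any further dependence is displayed.

For cyclic $(i,j,k)$ put $c^i=\cos\theta^i$ and
$$s^i=\la N_*^j,\nu_*^k\ra=-\la \nu_*^j,N_*^k\ra=\pm\sin\theta^i .$$
The sign is locally constant on $\Sigma_*$. It does not depend on $i$, since
\eqref{balance} gives $\gamma^js^i=\gamma^is^j$. For $u\in\R^3$ we write
$$
\gamma\cdot u=\sum_i\gamma^iu^i,\qquad (\cT u)^i=\frac{c^ju^j-c^ku^k}{s^i}.
$$
A \emph{frame} is a family of fields $p^i,q^i\in C^{2+\alpha}(\G_*^i;\R^{n+1})$ such
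that at every point of $\Sigma_*$
\begin{equation}\label{frame}
u^ip^i+(\cT u)^iq^i\ \text{ is independent of $i$ whenever }\gamma\cdot u=0 .
\end{equation}

\begin{lemma}\label{lem:frame}
The fields $(N_*^i,\tau_*^i)$ satisfy \eqref{frame}, and there are frames arbitrarily
close to them in $C^1$.
\end{lemma}

\begin{proof}
The map $y\mapsto(\la y,N_*^i\ra)_i$ is injective on $(T_\sigma\Sigma_*)^\perp$, so
by \eqref{balance} its range is the plane $\{\gamma\cdot u=0\}$. Let $y$ correspond
to $u$. We have $s^i\nu_*^i=c^jN_*^j-c^kN_*^k$, as one sees by testing with $N_*^i$
and $\nu_*^i$ and using $s^i=-c^js^k-c^ks^j$. Hence $(\cT u)^i=\la y,\nu_*^i\ra$, and
$u^iN_*^i+(\cT u)^i\nu_*^i=y$ for every $i$.

On $\Sigma_*$ all $N_*^i,\nu_*^i$ are linear combinations of $N_*^1,\nu_*^1$ with
locally constant coefficients. In these combinations, replace $N_*^1,\nu_*^1$ by
$C^1$-close fields of class $C^{2+\alpha}$. By linearity the resulting fields
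$\bar p^i,\bar q^i$ on $\Sigma_*$ still satisfy \eqref{frame}. Now take
$\tilde N^i\in C^{2+\alpha}$ close to $N_*^i$ in $C^1(\G_*^i)$, put
$p^i=\tilde N^i+\ext^i(\bar p^i-\tilde N^i|_{\Sigma_*})$, and construct $q^i$ from
$\tau_*^i$ and $\bar q^i$ in the same way.
\end{proof}

Given a frame and functions $\rho^i$ on $\G_*^i\times[0,T]$, we set
\begin{equation}\label{Phi}
\Phi^i=\id+E^i\rho,\qquad E^i\rho=\rho^ip^i+\mu^i[\rho]\,q^i,\qquad
\mu^i[\rho]=\ext^i(\cT\rho|_{\Sigma_*})^i .
\end{equation}
If $\gamma\cdot\rho=0$ on $\Sigma_*$, the maps $\Phi^i$ agree there. If in addition
the $E^i\rho(\cdot,t)$ are small in $C^1$, then the $\Phi^i(\cdot,t)$ are embeddings
and their images form a cluster.

\subsection{The nonlinear boundary value problem}

Let $N^i$ be the unit normal of $\Phi^i$ close to $N_*^i$, and let $g^{kl}$ be the
inverse of the metric induced by $\Phi^i$. In a chart, both are smooth functions of
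$\nabla\Phi^i$. With $\nabla^2$ denoting the Hessian on $\G_*^i$, and summing over
repeated coordinate indices, we have $V^i=\la\partial_t\Phi^i,N^i\ra$ and
$H^i=g^{kl}\la\nabla^2_{kl}\Phi^i,N^i\ra$. For $i=1,2,3$ and $j=1,2$ define
$$
\cF^i(\rho)=\la\partial_t\Phi^i-\beta^ig^{kl}\nabla^2_{kl}\Phi^i,N^i\ra,\qquad
\cG^j(\rho)=\frac{\la N^j,N^{j+1}\ra-\la N_*^j,N_*^{j+1}\ra}
{\la N_*^j,\nu_*^{j+1}\ra}.
$$
The problem to be solved is
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
\cF^i(\rho)=0&\text{on }\G_*^i\times[0,T],\\[2pt]
\gamma\cdot\rho=0,\quad\cG^1(\rho)=\cG^2(\rho)=0&\text{on }\Sigma_*\times[0,T],\\[2pt]
\rho^i(\cdot,0)=\rho_0^i&\text{on }\G_*^i.
\end{array}\right.
\end{equation}
It contains only two of the angle conditions. Since the three normals lie in a plane,
these force $\la N^3,N^1\ra=\cos(\theta^1\pm\theta^3)$. The two values differ, and
for $\Phi$ close to the identity in $C^1$ only
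$\cos(\theta^1+\theta^3)=\cos\theta^2$ is possible. Such solutions of \eqref{problem}
therefore solve \eqref{flow}, \eqref{angle}.

\subsection{Compatibility conditions}

Let $N_0^i$ and $H_0^i$ be the normal and the mean curvature of $\id+E^i\rho_0$. We
require
\begin{equation}\label{comp}
\gamma\cdot\rho_0=0,\qquad\cG^1(\rho_0)=\cG^2(\rho_0)=0,\qquad
\sum_i\gamma^i\beta^iH_0^i=0\qquad\text{on }\Sigma_*.
\end{equation}
The conditions on $\gamma\cdot\rho_0$ and $\cG(\rho_0)$ alone give
$\sum_i\gamma^iN_0^i=0$. By \eqref{frame}, it follows that on $\Sigma_*$
\begin{equation}\label{velocity}
\sum_i\gamma^i\la u^ip^i+(\cT u)^iq^i,N_0^i\ra=0\qquad\text{whenever }
\gamma\cdot u=0 .
\end{equation}

\section{Linearization}\label{sec:linearization}

Let $0<T\le1$. Using a fixed finite atlas, and writing $[\,\cdot\,]_{x,\alpha}$ and
$[\,\cdot\,]_{t,\alpha}$ for the H\"older seminorms in space and time, we give
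$C^{\ell,\ell/2}$ the usual norms
\begin{align*}
|w|_\alpha&=\|w\|_\infty+[w]_{x,\alpha}+[w]_{t,\alpha/2},\\
|w|_{1+\alpha}&=\|w\|_\infty+|\nabla w|_\alpha+[w]_{t,(1+\alpha)/2},\\
|w|_{2+\alpha}&=\|w\|_\infty+|\nabla w|_{1+\alpha}+|\partial_tw|_\alpha .
\end{align*}
They satisfy $|aw|_\ell\le C|a|_\ell|w|_\ell$. Put $\omega=T^{\alpha(1-\alpha)/2}$.
If $w(\cdot,0)=0$, then
\begin{align}
|w|_{\ell-1}&\le C\omega\,|w|_\ell&&(\ell=1+\alpha,\ 2+\alpha),\label{lower}\\
|aw|_\ell&\le C\big(\|a\|_\infty+\omega|a|_\ell\big)|w|_\ell
&&(\ell=\alpha,\ 1+\alpha).\label{product}
\end{align}
Both follow from the product rule and three elementary bounds:
$\|v\|_\infty\le T^{b}[v]_{t,b}$ if $v(\cdot,0)=0$;
$[v]_{t,b'}\le T^{b-b'}[v]_{t,b}$ for $b'<b\le1$; and
$[v]_{x,\alpha}\le C(\|v\|_\infty+\|\nabla v\|_\infty)$.

We work in the Banach spaces
\begin{align*}
\cX_T&=\Big\{u\in\prod_iC^{2+\alpha,1+\frac\alpha2}(\G_*^i\times[0,T]):\
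u(\cdot,0)=0,\ \ \gamma\cdot u=0\text{ on }\Sigma_*\Big\},\\
\cY_T&=\Big\{(f,b)\in\prod_iC^{\alpha,\frac\alpha2}(\G_*^i\times[0,T])\times
C^{1+\alpha,\frac{1+\alpha}2}(\Sigma_*\times[0,T])^2:\\
&\hspace{4.5cm}\gamma\cdot f(\cdot,0)=0\text{ and }b(\cdot,0)=0
\text{ on }\Sigma_*\Big\},
\end{align*}
whose norms $\|\cdot\|$ are the sums of the norms of the components. Define
$L:\cX_T\to\cY_T$ by
$$
Lu=\Big(\big(\partial_tu^i-\beta^i\Delta_{\G_*^i}u^i\big)_{i=1,2,3},\
\big(\partial_{\nu_*^j}u^j-\partial_{\nu_*^{j+1}}u^{j+1}\big)_{j=1,2}\Big).
$$
Problem \eqref{problem} says that $u=\rho-\rho_0$ lies in $\cX_T$ and is a zero of
$\cQ(u):=(\cF,\cG)(\rho_0+u)$. We compare $\cQ$ with $L$, assuming for $i=1,2,3$ that
\begin{equation}\label{hyp}
\begin{aligned}
\|p^i-N_*^i\|_{C^1}+\|q^i-\tau_*^i\|_{C^1}+\|E^i\rho_0\|_{C^2}&\le\eps,\\
\|p^i\|_{C^{2+\alpha}}+\|q^i\|_{C^{2+\alpha}}+\|\rho_0^i\|_{C^{2+\alpha}}&\le K.
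\end{aligned}
\end{equation}

\begin{lemma}\label{lem:nonlinear}
There are constants $C_1$ and $C_2(K,R)$ with the following property. If
\eqref{comp} and \eqref{hyp} hold and $\vartheta:=C_1\eps+C_2(K,R)\,\omega\le1$, then
$\cQ$ maps the closed ball $B_R\subset\cX_T$ of radius $R$ into $\cY_T$, and
$$
\|\cQ(u)-\cQ(\bar u)-L(u-\bar u)\|\le\vartheta\,\|u-\bar u\|\qquad(u,\bar u\in B_R).
$$
\end{lemma}

\begin{proof}
Call a quantity \emph{bounded} if it is at most $C(K,R)$, and \emph{small} if it is
at most $C\eps+C(K,R)\omega$. We drop the index $i$ where possible. For $u\in B_R$
the norm $|\Phi|_{2+\alpha}$ is bounded, and $|\Phi-\id|_{1+\alpha}$ is small by
\eqref{hyp} and \eqref{lower}. If $C_1,C_2$ are large enough, the condition
$\vartheta\le1$ thus makes $\Phi$ as close to the identity as Section \ref{sec:pde}
requires. Moreover,
\begin{equation}\label{small}
|N-N_*|_\alpha,\quad|g^{kl}-g_*^{kl}|_\alpha,\quad|\la p,N\ra-1|_\alpha,\quad
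|\la q,N\ra|_\alpha\quad\text{are small,}
\end{equation}
where $g_*$ is the metric of $\G_*$. In particular $|g^{kl}|_\alpha\le C$. At $t=0$
we have $\cG=0$ by \eqref{comp}. We also have $\gamma\cdot\cF=0$ on $\Sigma_*$ at
$t=0$, by \eqref{comp} and by \eqref{velocity} applied to $\partial_tu$. Hence
$\cQ(u)\in\cY_T$.

Let $w\in\cX_T$ and $\mu=\mu[w]$, so that $\mu(\cdot,0)=0$ and
$|\mu|_{2+\alpha}\le C\|w\|$. A dot denotes the pointwise derivative at $u$ in the
direction $w$; thus $\dot\Phi=wp+\mu q$. It suffices to show that
$\|\dot\cQ-Lw\|$ is a small multiple of $\|w\|$, since we can then integrate along
the segment from $\bar u$ to $u$.

\medskip\noindent{\bf The flow equation.} The product rule gives
$$
\dot\cF=\la p,N\ra(\partial_t-\beta g^{kl}\nabla^2_{kl})w
+\la q,N\ra(\partial_t-\beta g^{kl}\nabla^2_{kl})\mu+\dots,
$$
where the omitted terms are linear in $w,\mu,\nabla w,\nabla\mu$ with coefficients
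bounded in $|\cdot|_\alpha$. We apply \eqref{small} to the displayed terms and
\eqref{lower} to the others. This shows that
$|\dot\cF-(\partial_t-\beta\Delta_{\G_*})w|_\alpha$ is a small multiple of $\|w\|$.

\medskip\noindent{\bf The angle conditions.} Differentiating $|N|^2=1$ and
$\la N,\partial_k\Phi\ra=0$ gives
$$
\dot N=-g^{kl}\la\partial_k\dot\Phi,N\ra\,\partial_l\Phi
=-g^{kl}\big(\la p,N\ra\partial_kw+\la q,N\ra\partial_k\mu\big)\partial_l\Phi+\dots,
$$
where the omitted terms contain no derivatives of $w$ and $\mu$. Hence $\dot\cG^j$ is
linear in $w,\mu,\nabla w,\nabla\mu$ with coefficients bounded in
$|\cdot|_{1+\alpha}$. The coefficients of $\nabla w$ and $\nabla\mu$ are smooth
functions of $p,q,\nabla\Phi$. Replacing $(p,q,\Phi)$ by $(N_*,\tau_*,\id)$ changes
them by a small amount in the supremum norm. By \eqref{product} and \eqref{lower}, we
may make this replacement and drop the terms without derivatives, at the cost of a
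small multiple of $\|w\|$ in $|\cdot|_{1+\alpha}$. Then $\dot N$ becomes
$-\nabla_{\G_*}w$, and the derivative of $\la N^j,N^{j+1}\ra$ becomes
$$
-\la\nabla_{\G_*^j}w^j,N_*^{j+1}\ra-\la N_*^j,\nabla_{\G_*^{j+1}}w^{j+1}\ra
=\la N_*^j,\nu_*^{j+1}\ra\big(\partial_{\nu_*^j}w^j
-\partial_{\nu_*^{j+1}}w^{j+1}\big).
$$
Here we used that the normals are orthogonal to $\Sigma_*$ and that
$\la\nu_*^j,N_*^{j+1}\ra=-\la N_*^j,\nu_*^{j+1}\ra$. Division by
$\la N_*^j,\nu_*^{j+1}\ra$ leaves the boundary components of $Lw$.
\end{proof}

\section{Solution of the linear problem}\label{sec:linear}

\begin{theo}\label{thm:linear}
There are $\delta_0\in(0,1]$ and $C_0\ge1$ such that for all $T\le\delta_0$ the
operator $L:\cX_T\to\cY_T$ is bijective and $\|L^{-1}\|\le C_0$.
\end{theo}

We first state the classical result on which the proof rests. Put
$I=[\min_i\beta^i,\max_i\beta^i]$, and let $Z=\Sigma_*\times[0,\infty)$ carry the
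product metric. The spaces of Neumann and Dirichlet data are
\begin{align*}
\cN_T&=\{h\in C^{1+\alpha,\frac{1+\alpha}2}(\Sigma_*\times[0,T]):h(\cdot,0)=0\},\\
\cD_T&=\{d\in C^{2+\alpha,1+\frac\alpha2}(\Sigma_*\times[0,T]):
d(\cdot,0)=\partial_td(\cdot,0)=0\}.
\end{align*}

\medskip\noindent
\textbf{Scalar Schauder theory} \cite[Chapter IV, Theorems 5.1--5.3]{LSU}.
{\itshape Let $\kappa\in I$, $T\le1$ and
$f\in C^{\alpha,\frac\alpha2}(M\times[0,T])$. The problem
$\partial_tv-\kappa\Delta_Mv=f$, $v(\cdot,0)=0$, has exactly one solution in
$C^{2+\alpha,1+\frac\alpha2}(M\times[0,T])$ in each of the following cases, and $C$
is independent of $\kappa$ and $T$.
\begin{itemize}
\item[\rm(C)] $M=\Sigma_*$. Then $|v|_{2+\alpha}\le C|f|_\alpha$.
\item[\rm(D)] $M=Z$, $f=0$, and $v=d\in\cD_T$ on $\partial M$. Then
$|v|_{2+\alpha}\le C|d|_{2+\alpha}$.
\item[\rm(N)] $M=Z$ or $M=\G_*^i$, and $\partial_\nu v=h\in\cN_T$ on $\partial M$.
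Then $|v|_{2+\alpha}\le C(|f|_\alpha+|h|_{1+\alpha})$.
\end{itemize}}

In \cite{LSU} these theorems are stated for variable coefficients on bounded or
unbounded Euclidean domains. They are proved in uniform local charts and hold equally
on these manifolds. Independence of $T$ follows by extending the data to $[0,1]$: for
$t>T$ keep $f$ and $h$ constant in time, and put $d(t)=3d(2T-t)-2d(3T-2t)$, with
$d=0$ at negative times.

The coupling of the three sheets is described by the function
$$
\psi(z)=\sum_{i=1}^3\gamma^i\sqrt{\frac{1+z/\beta^1}{1+z/\beta^i}}\,.
$$

\begin{lemma}\label{lem:cauchy}
There are $m_0\in\R$ and a bounded measurable $m:I\to\R$ such that
$$
\frac1{\psi(z)}=m_0+\int_I\frac{m(\kappa)}{z+\kappa}\,d\kappa
\qquad\text{for }0<z\le\infty.
$$
\end{lemma}

\begin{proof}
Off the segment $-I$, the radicands are finite and avoid $(-\infty,0]$. With
principal square roots, $\psi$ is therefore holomorphic on the Riemann sphere minus
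$-I$. Every summand has positive real part and the first equals $\gamma^1$, so
$|1/\psi|\le1/\gamma^1$. Put $m_0=1/\psi(\infty)$, apply Cauchy's formula to
$1/\psi-m_0$ outside a thin rectangle around $-I$, and let the rectangle shrink to
$-I$. The one-sided limits of $1/\psi$ exist except possibly at the points
$-\beta^i$, and they are complex conjugate. Dominated convergence gives the claim
with $m(\kappa)=-\pi^{-1}\operatorname{Im}\big(1/\psi(-\kappa+\mathrm{i}0)\big)$.
\end{proof}

This formula solves the coupled problem on the cylinder.

\begin{lemma}\label{lem:cylinder}
For $\phi\in\cD_T$ there are $h\in\cN_T$ and functions $v^1,v^2,v^3$ on
$Z\times[0,T]$, all depending linearly on $\phi$, such that
$|h|_{1+\alpha}+\sum_i|v^i|_{2+\alpha}\le C|\phi|_{2+\alpha}$ and
\begin{gather*}
\partial_tv^i=\beta^i\Delta_Zv^i,\qquad v^i(\cdot,0)=0,\\
-\partial_rv^i=h\quad\text{and}\quad\gamma\cdot v=\phi\qquad\text{at }r=0 .
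\end{gather*}
\end{lemma}

\begin{proof}
For $\kappa\in I$ use (C) to solve
$$
(\partial_t-\kappa\Delta_{\Sigma_*})w_\kappa=-\Delta_{\Sigma_*}\phi,\qquad
w_\kappa(\cdot,0)=0 .
$$
The right side vanishes at $t=0$, so $w_\kappa\in\cD_T$, and
$|w_\kappa|_{2+\alpha}\le C|\phi|_{2+\alpha}$. Applied to $w_\kappa-w_{\kappa'}$, the
estimate in (C) shows that $\kappa\mapsto w_\kappa\in\cD_T$ is continuous. Put
$$
d=m_0\phi+\int_Im(\kappa)\,w_\kappa\,d\kappa\in\cD_T .
$$
Let $v^1$ be the solution of (D) with $\kappa=\beta^1$ and datum $d$, and put
$h=-\partial_rv^1|_{r=0}$. For $i=2,3$ let $v^i$ be the solution of (N) on $Z$ with
$\kappa=\beta^i$, $f=0$ and datum $h$. All assertions are now clear except
$\gamma\cdot v=\phi$.

We check this identity on each eigenfunction $\xi$ of $-\Delta_{\Sigma_*}$, with
eigenvalue $\lambda\ge0$. A tilde denotes the $L^2(\Sigma_*)$-product with $\xi$, and
$*$ denotes convolution over $[0,t]$. The function $\tilde v^i$ is a bounded solution
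of $\partial_t\tilde v^i=\beta^i(\partial_r^2-\lambda)\tilde v^i$ on the half-line,
with initial value $0$ and Neumann datum $\tilde h$. Also
$\partial_t\tilde w_\kappa+\kappa\lambda\tilde w_\kappa=\lambda\tilde\phi$. The
solution formulas for these two problems give
\begin{align*}
\tilde v^i|_{r=0}&=P^i*\tilde h,&
P^i(t)&=\sqrt{\beta^i/(\pi t)}\;e^{-\beta^i\lambda t},\\
\tilde d&=m_0\tilde\phi+D*\tilde\phi,&
D(t)&=\lambda\int_Im(\kappa)e^{-\kappa\lambda t}\,d\kappa .
\end{align*}
Let $P=\sum_i\gamma^iP^i$. The Laplace transform of $P^i$ at $\zeta>0$ is
$\widehat{P^i}(\zeta)=(\lambda+\zeta/\beta^i)^{-1/2}$. With
$z=\zeta/\lambda\in(0,\infty]$ we obtain $\widehat P=\psi(z)\widehat{P^1}$, while
$m_0+\widehat D=1/\psi(z)$ by Lemma \ref{lem:cauchy}. Hence $m_0P+P*D=P^1$. Since
$P^1*\tilde h=\tilde d$, it follows that
$$
P^1*(P*\tilde h)=P*\tilde d=(m_0P+P*D)*\tilde\phi=P^1*\tilde\phi .
$$
Convolution with $P^1$ is injective on $C([0,T])$, because
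$P^1*P^1=\beta^1e^{-\beta^1\lambda t}$. Thus
$\gamma\cdot\tilde v|_{r=0}=P*\tilde h=\tilde\phi$. As the eigenfunctions are
complete in $L^2(\Sigma_*)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Suppose first that $Lu=0$. The three conormal derivatives then agree, so
$$
\frac d{dt}\sum_i\frac{\gamma^i}{2\beta^i}\int_{\G_*^i}(u^i)^2
=-\sum_i\gamma^i\int_{\G_*^i}|\nabla u^i|^2
+\int_{\Sigma_*}(\gamma\cdot u)\,\partial_{\nu_*^1}u^1\le0 .
$$
Hence $u=0$, and $L$ is injective.

For $h\in\cN_T$ let $S^ih$ be the solution of (N) on $\G_*^i$ with $\kappa=\beta^i$
and $f=0$. We claim that for small $T$ the operator
$$
A:\cN_T\to\cD_T,\qquad Ah=\sum_i\gamma^i\,S^ih|_{\Sigma_*},
$$
has a right inverse with norm bounded independently of $T$. Given $\phi\in\cD_T$,
take $v^i$ and $h=:B\phi$ from Lemma \ref{lem:cylinder}. For $0<r_1<r_0$ choose a
smooth function $\eta(r)\in[0,1]$ which equals $1$ near $0$ and vanishes for
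$r\ge r_1$. By means of the collar \eqref{collar} we regard $\eta v^i$ as a function
on $\G_*^i\times[0,T]$. Its conormal derivative is $h$. In the collar, the metric of
$\G_*^i$ is $C^{1+\alpha}$ and agrees with that of $Z$ at $r=0$. Therefore
$$
(\partial_t-\beta^i\Delta_{\G_*^i})(\eta v^i)=\eta\,a^{kl}\nabla^2_{kl}v^i+\dots,
\qquad|a^{kl}|\le Cr,
$$
where all coefficients are $C^\alpha$ and independent of $t$, and the omitted terms
are linear in $v^i$ and $\nabla v^i$. By \eqref{product} and \eqref{lower}, the norm
$|\cdot|_\alpha$ of this expression is at most
$(Cr_1+C(r_1)\omega)|\phi|_{2+\alpha}$. Now apply (N) to $\eta v^i-S^ih$, whose
Neumann datum is zero, restrict to $\Sigma_*$, and sum with the weights $\gamma^i$.
This gives
$$
|\phi-AB\phi|_{2+\alpha}\le\big(Cr_1+C(r_1)\omega\big)|\phi|_{2+\alpha}.
$$
Choose first $r_1$ and then $\delta_0$ so that the factor is at most $1/2$ for
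$T\le\delta_0$. Then $\|(AB)^{-1}\|\le2$, and $B(AB)^{-1}$ is the desired right
inverse.

Finally let $(f,b)\in\cY_T$. Let $y^1,y^2,y^3$ solve (N) on the three sheets with
$\kappa=\beta^i$, right sides $f^i$ and Neumann data $b^1+b^2$, $b^2$ and $0$,
respectively. Since $\partial_ty^i=f^i$ at $t=0$, we have
$\gamma\cdot y|_{\Sigma_*}\in\cD_T$. Use the right inverse to solve
$Ah=-\gamma\cdot y|_{\Sigma_*}$, and put $u^i=y^i+S^ih$. Then $u\in\cX_T$, $Lu=(f,b)$
and $\|u\|\le C\|(f,b)\|$.
\end{proof}

\section{Local existence}\label{sec:existence}

\begin{theo}\label{thm:main}
Let $\G_*$, $\pr^i$, $\tau_*^i$ and $\chi^i$ be as in Section \ref{subsec:param}.
There is $\eps_0>0$ such that for every $K>0$ there is $R_0>0$, and for every
$R\ge R_0$ there is $\delta>0$, with the following property. Let a frame and $\rho_0$
satisfy \eqref{comp} and \eqref{hyp} with $\eps=\eps_0$, and let $0<T\le\delta$. Then
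problem \eqref{problem} has exactly one solution $\rho$ with
$\sum_i|\rho^i-\rho_0^i|_{2+\alpha}\le R$. For this solution the sum is at most
$R_0$.
\end{theo}

\begin{proof}
Put $\eps_0=1/(4C_0C_1)$. The element $\cQ(0)=((-\beta^iH_0^i)_i,0)$ has norm at most
$C(K)$, and we put $R_0=2C_0C(K)$. Given $R\ge R_0$, choose $\delta\le\delta_0$ such
that $C_0C_2(K,R)\,\omega\le1/4$ for $T\le\delta$. By Lemma \ref{lem:nonlinear} and
Theorem \ref{thm:linear}, the map
$$
\Lambda:B_R\to\cX_T,\qquad\Lambda(u)=u-L^{-1}\cQ(u),
$$
has Lipschitz constant at most $C_0\vartheta\le1/2$. Hence
$\|\Lambda(u)\|\le\|u\|/2+R_0/2$, and $\Lambda$ is a contraction of $B_R$ into
itself. Its unique fixed point is the unique zero of $\cQ$ in $B_R$, and the last
inequality shows that it has norm at most $R_0$.
\end{proof}

\begin{proof}[Proof of the main result]
Take $\G_*=\G_0$ and $\rho_0=0$, so that \eqref{comp} holds by assumption. The number
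$\eps_0$ does not depend on the frame. By Lemma \ref{lem:frame} there is thus a frame
satisfying \eqref{hyp} with $\eps=\eps_0$ and some $K$. Theorem \ref{thm:main} and
\eqref{Phi} give the maps $\Phi^i$.
\end{proof}

\begin{remark}[The formulation of Depner, Garcke and Kohsaka]\label{rem:DGK}
We explain why Theorem \ref{thm:main} contains \cite[Theorem 5.1]{DGK}. There $\G_*$
is of class $C^{3+\alpha}$, $\pr^i$ is the nearest point projection, and the
parametrization is \eqref{Phi} with the frame $(p^i,q^i)=(N_*^i,\tau_*^i)$. The datum
$\rho_0$ is assumed to be small in $C^{2+\alpha}$, which gives \eqref{hyp} with
$\eps=\eps_0$ and a fixed $K$. The equation $\cF^i(\rho)=0$ reads
$$
\la N_*^i,N^i\ra\,\partial_t\rho^i+\la\tau_*^i,N^i\ra\,\mu^i[\partial_t\rho]
=\beta^iH^i .
$$
By \eqref{small}, after decreasing $\eps_0$ and $\delta$ if necessary, the operator
acting on $\partial_t\rho$ is close to the identity in the supremum norm. Inverting
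it gives the equivalent nonlocal equation $\partial_t\rho=\mathcal K(\rho)$ of
\cite{DGK}, and the boundary conditions are the same as ours.

In place of the last condition in \eqref{comp}, it is assumed there that
$\gamma\cdot\mathcal K(\rho_0)=0$ on $\Sigma_*$. This implies our condition, because
for $u=\mathcal K(\rho_0)$ the left side of \eqref{velocity} equals
$\sum_i\gamma^i\beta^iH_0^i$.

Finally, the norm in \cite{DGK} omits the term $[\nabla u]_{t,(1+\alpha)/2}$. By
interpolation \cite[Lemma 5.1.1]{Lu} it is equivalent to ours, uniformly in $T\le1$.
Since our solution lies in $B_{R_0}$ and $R$ is arbitrary, existence and uniqueness
in all sufficiently large balls carry over to that norm.
\end{remark}

\end{document}
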